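\documentclass[twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\partial_x}
\newcommand{\cE}{\mathcal{E}}

\title{An elementary construction of invariant measures\\
on smooth solutions of the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sy proved, by a stochastic vanishing viscosity argument, that the periodic
Benjamin-Ono equation has a non-degenerate invariant measure concentrated on
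$C^\infty(\T)$. We give a short proof of this theorem which uses no viscosity,
no stochastic calculus and no Birkhoff coordinates. We average the law of an
explicit random Fourier series along the flow. This does not change the
distribution of the conservation laws, and non-degeneracy then comes down to a
Vandermonde determinant. The resulting measure is infinite-dimensional, whereas
the original theorem gives dimension at least two. We also show that the
original statement is satisfied by an explicit measure carried by travelling
waves.
\end{abstract}

\section{Introduction}

\subsection*{The problem and statement of the results}

Long internal waves in a deep stratified fluid are modelled by the Benjamin-Ono
(BO) equation \cite{Ben67,Ono75}
\begin{equation}\label{BO}
\partial_t u+H\dx^2u+u\dx u=0 .
\end{equation}
Here $x\in\T=\R/2\pi\Z$, the unknown is real and has mean zero, and $H$ is the
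Hilbert transform, with symbol $-i\operatorname{sgn}k$. The equation defines a
global flow $S_t$ on the Sobolev space $\dot H^3$. A Borel probability measure
$\mu$ on this space is \emph{invariant} if $\mu(S_t^{-1}A)=\mu(A)$ for all times
$t$ and all Borel sets $A$. Almost every orbit is then recurrent, and one would
like $\mu$ to be spread out enough for this to be informative.

Smooth solutions of \eqref{BO} have a sequence of conservation laws
\cite{Mat84}
\begin{equation}\label{laws}
E_n(u)=\|u\|_n^2+R_n(u),\qquad n\in\tfrac12\N=\{0,\tfrac12,1,\dots\},
\end{equation}
in which $\|\cdot\|_n$ is the homogeneous Sobolev norm and $R_n$ collects terms
of degree at least three. Deng, Tzvetkov and Visciglia
\cite{TV13,TV14,TV15,Den15,DTV15} associated invariant measures of Gaussian type
with these laws. Each of those measures lives at a finite level of regularity
and gives no mass to $C^\infty(\T)$. Smooth solutions were reached by Sy.

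\begin{thm}[{Sy \cite{Sy18}}]\label{thm:sy}
The flow of \eqref{BO} on $\dot H^3$ preserves a probability measure $\mu$ with
$\mu(C^\infty(\T))=1$ for which the following hold.
\begin{enumerate}
\item $0<\int\|u\|_n^2\,\mu(du)<\infty$ for every integer $n$.
\item For some $C,\sigma>0$ and all $R>0$, one has
$\mu(\|u\|_{L^2}\geq R)\leq Ce^{-\sigma R^2}$.
\item Infinitely many conservation laws of the form \eqref{laws} have an
absolutely continuous distribution under $\mu$.
\item $\mu$ vanishes on all compact sets of Hausdorff dimension less than $2$.
\end{enumerate}
\end{thm}

The proof in \cite{Sy18} follows the fluctuation-dissipation method of Kuksin
and Shirikyan \cite{Kuk04,KS04,KS12}. One adds a viscosity and a noise to
\eqref{BO}, solves the stochastic equation, bounds its stationary measures
uniformly in the viscosity, and passes to the limit. Properties 3 and 4 are then
obtained from local times and from Krylov's estimate. Sy asks whether his
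measure is infinite-dimensional, and identifies the obstacle as the independence
of the gradients of arbitrarily many conservation laws.

A second route was opened by the global Birkhoff coordinates of G\'erard,
Kappeler and Topalov \cite{GK21,GKT23}. Tzvetkov \cite{Tzv24} obtains invariant
measures of any Sobolev regularity $s>-1/2$ by pulling back rotation invariant
product measures. Rapidly decreasing amplitudes in his construction would give
measures on $C^\infty(\T)$. The argument is short, but it rests on the whole
inverse spectral theory of the equation.

Our proof needs neither of these tools. It starts from the remark that the
non-degeneracy in Theorem \ref{thm:sy} can be read off the distribution of the
vectors
\[
\cE_N=(E_0,E_{1/2},\dots,E_{(N-1)/2})\in\R^N,\qquad N\geq1,
\]
and that time averaging leaves this distribution alone. Let us call a set
\emph{smoothly bounded} if it is bounded in $\dot H^s$ for every $s$.

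\begin{lem}\label{lem:key}
Let $\nu$ be a probability measure on $\dot H^3$ carried by a smoothly bounded
set. Then there is an invariant probability measure $\mu$, carried by a smoothly
bounded compact set, such that every $\cE_N$ has the same distribution under
$\mu$ as under $\nu$.
\end{lem}

It is thus enough to check non-degeneracy at time zero, for a measure $\nu$ of
our choice. Since the $E_n$ are polynomials, the independence of their gradients
can be tested near $u=0$, where only the quadratic parts $\|u\|_n^2$ matter.
This gives Theorem \ref{thm:sy} in a stronger form.

\begin{thm}\label{thm:main}
There is a measure $\mu$ with all the properties listed in Theorem \ref{thm:sy}
and such that, in addition:
\begin{enumerate}
\item[(a)] $\mu$ is carried by a smoothly bounded set;
\item[(b)] for every $N$, the distribution of $\cE_N$ under $\mu$ is absolutely
continuous on $\R^N$;
\item[(c)] $\mu$ vanishes on every Borel set of finite Hausdorff dimension.
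\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rec}
For $\mu$-almost every $w$ there are times $t_k\to\infty$ along which
$S_{t_k}w\to w$ in all Sobolev norms.
\end{cor}

These statements are proved in Sections \ref{sec:est}--\ref{sec:qual}. In
Section \ref{sec:waves} we give a second and still shorter proof of Theorem
\ref{thm:sy} itself, in which $\mu$ is written down explicitly. That measure is
exactly two-dimensional and sees only travelling waves, a degeneracy which
Theorem \ref{thm:sy} allows and Theorem \ref{thm:main} rules out. Neither of our
measures is claimed to be an inviscid limit, so the dimension of the particular
measure built in \cite{Sy18} is not decided here.

The ingredients have well-known sources. Time averaging is the method of Krylov
and Bogoliubov \cite{KB37}. Describing an invariant measure through the
distribution of the integrals of motion is a theme of Kuksin \cite{Kuk07}, and
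the passage from that distribution to Hausdorff dimension is taken from
\cite{Kuk08,KS12,Sy18}. Proving absolute continuity on finite-dimensional slices
is a standard device, see \cite{DLS98}. The waves of Section \ref{sec:waves} are
Benjamin's \cite{Ben67}, and invariant Gibbs measures on spaces of periodic
multi-solitons were considered by Blower, Brett and Doust \cite{BBD19}.

\subsection*{Notation}

We write $\hat u(k)=\frac1{2\pi}\int_\T ue^{-ikx}dx$ and
\[
\|u\|_s^2=2\pi\sum_{k\neq0}|k|^{2s}|\hat u(k)|^2,\qquad \|u\|=\|u\|_0 .
\]
The space $\dot H^s$ consists of the real functions of mean zero with
$\|u\|_s<\infty$. H\"older's inequality gives
\begin{equation}\label{interp}
\|u\|_r\leq\|u\|^{1-r/s}\|u\|_s^{r/s},\qquad 0\leq r\leq s,\quad s>0 .
\end{equation}
Hausdorff dimension is taken with respect to $\|\cdot\|$. A stronger norm can
only increase the dimension, so properties 4 and (c) then hold for every norm
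$\|\cdot\|_s$ with $s\geq0$.

\subsection*{Two classical results}

We use the following two facts about the equation. Both are also taken as known
in \cite{Sy18}.

\paragraph{(W) Well-posedness \cite{ABFS89}; see also \cite{Mol08}.}
Let $s\geq3$ be an integer. For every $w\in\dot H^s$, equation \eqref{BO} has a
unique solution $t\mapsto S_tw$ in $C(\R;\dot H^s)$ equal to $w$ at $t=0$. The
map $(t,w)\mapsto S_tw$ is continuous from $\R\times\dot H^s$ to $\dot H^s$. In
particular $(S_t)$ is a group, and smooth data give smooth solutions.

\paragraph{(C) Form of the conservation laws \cite{Mat84}, \cite[Sections 1--2]{TV13}.}
For each $n\in\frac12\N$ there is a functional \eqref{laws} which is constant
along smooth solutions. One has $R_0=0$, and $R_n$ is a finite linear
combination of integrals $\int_\T p(u)\,dx$. Each $p(u)$ is a product
\[
\dx^{a_1}u\cdots\dx^{a_j}u,\qquad 3\leq j\leq 2n+2,\qquad
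a_1+\dots+a_j=2n+2-j,
\]
in which $H$ may be inserted in front of factors or groups of factors.

\section{Deterministic estimates}\label{sec:est}

By a \emph{polynomial} on a Hilbert space we mean a finite sum of bounded
multilinear forms evaluated on the diagonal. A polynomial is bounded and
Lipschitz on bounded sets. The next lemma is standard (compare
\cite[Section 3]{TV13} and \cite[Section 2]{Sy18}); we include a proof.

\begin{lem}\label{lem:est}
\begin{enumerate}
\item For every $n\in\frac12\N$, the functional $E_n$ is a polynomial on
$\dot H^{n+1}$.
\item For every integer $n\geq1$ there is $C_n$ such that, for smooth $u$,
\begin{equation}\label{coercive}
\|u\|_n^2\leq 2E_n(u)+C_n\|u\|^{8n+2}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Take one of the terms in (C) and put $\rho=n+1-j/2$, so that $0\leq\rho<n$. The
symbol of $H$ has modulus at most one. Hence $\int p(u)\,dx=M(u,\dots,u)$, where
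\[
M(u_1,\dots,u_j)=\sum_{k_1+\dots+k_j=0}m(k)\,\hat u_1(k_1)\cdots\hat u_j(k_j),
\qquad |m(k)|\leq2\pi\max_i|k_i|^{2\rho}.
\]
Since the $k_i$ add up to zero, the largest $|k_i|$ is at most $j-1$ times the
second largest. Therefore $|m(k)|\leq C\sum_{i<l}|k_i|^\rho|k_l|^\rho$. For the
term indexed by $(i,l)$, apply the Cauchy-Schwarz inequality in $k_i,k_l$ with
the other frequencies fixed, and then use
$\sum_k|\hat u(k)|\leq C\|u\|_{3/4}$. This gives
\[
|M(u_1,\dots,u_j)|\leq C\sum_{i<l}\|u_i\|_\rho\|u_l\|_\rho
\prod_{q\neq i,l}\|u_q\|_{3/4},
\]
which proves the first claim. For $n\geq1$, inequality \eqref{interp} now yields
\[
|M(u,\dots,u)|\leq C\|u\|_n^\theta\|u\|^{j-\theta},\qquad
\theta=\frac{2\rho+\frac34(j-2)}{n}=2-\frac{j-2}{4n}<2 .
\]
As $2(j-\theta)/(2-\theta)=8n+2$, Young's inequality bounds the right-hand side
by $\epsilon\|u\|_n^2+C_\epsilon\|u\|^{8n+2}$. Summing over the terms of $R_n$
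with $\epsilon$ small, we get $|R_n(u)|\leq\frac12\|u\|_n^2+C\|u\|^{8n+2}$, and
\eqref{coercive} follows.
\end{proof}

If $Y$ is smoothly bounded, then the first claim and \eqref{interp} give, for
$u,v\in Y$,
\begin{equation}\label{holder}
|E_n(u)-E_n(v)|\leq C\|u-v\|_{n+1}
\leq C\|u-v\|^{1/2}\|u-v\|_{2n+2}^{1/2}\leq C_{n,Y}\|u-v\|^{1/2}.
\end{equation}

\section{Invariant measure for the BO equation}\label{sec:inv}

\subsection*{An accumulation point for the time averages}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $B$ be a smoothly bounded set carrying $\nu$, and let $Y$ be the closure of
$\bigcup_{t\in\R}S_tB$ in $\dot H^3$. Each $E_n$ is bounded on $B$ and
conserved, and $E_0=\|\cdot\|^2$. By \eqref{coercive} the union is smoothly
bounded, and by Fatou's lemma so is $Y$. Thus $Y$ is compact in $\dot H^3$. By
(W) we have $S_tY=Y$ for all $t$.

Define probability measures $\mu_T$ on $Y$ by
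\[
\int f\,d\mu_T=\frac1T\int_0^T\!\!\int f(S_tw)\,\nu(dw)\,dt,\qquad f\in C(Y).
\]
Since $Y$ is a compact metric space, $\mu_T$ converges weakly to a probability
measure $\mu$ on $Y$ along some sequence $T\to\infty$. For $f\in C(Y)$ and
$t\in\R$, the function $f\circ S_t$ is also in $C(Y)$, and
\[
\Big|\int f\circ S_t\,d\mu_T-\int f\,d\mu_T\Big|\leq\frac{2|t|}{T}\sup_Y|f| .
\]
Hence $\mu$ is invariant. Finally, let $g$ be bounded and continuous on $\R^N$.
The function $f=g\circ\cE_N$ is continuous on $Y$ by \eqref{holder}, and it is
constant along orbits. So $\int f\,d\mu_T=\int f\,d\nu$ for every $T$, and
therefore $\int f\,d\mu=\int f\,d\nu$.
\end{proof}

\subsection*{Choice of the initial measure}

Let $\tau,\xi_1,\xi_2,\dots$ be independent and uniformly distributed on
$(0,1)$. From now on $\nu$ is the law of
\begin{equation}\label{series}
w_{\tau,\xi}(x)=\tau\sum_{k\geq1}e^{-k}\xi_k\cos kx .
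\end{equation}
The map $(\tau,\xi)\mapsto w_{\tau,\xi}$ is continuous into every $\dot H^s$ for
the product topology, and its range is smoothly bounded. We let $\mu$ be the
invariant measure given by Lemma \ref{lem:key}, and $Y$ the smoothly bounded
compact set carrying it. This establishes (a), and in particular
$\mu(C^\infty(\T))=1$.

\section{Qualitative properties of the measure}\label{sec:qual}

\subsection*{Absolute continuity of the conservation laws}

The next proposition is (b). Passing to marginals, it gives property 3 for all
the $E_n$.

\begin{prop}\label{prop:ac}
If $\Gamma\subset\R^N$ is a Borel set of Lebesgue measure zero, then
$\mu(\cE_N\in\Gamma)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, we have to show that
$\mathbb P(\cE_N(w_{\tau,\xi})\in\Gamma)=0$. Consider the Jacobian
\[
J(\tau,\xi)=\det\Big(\frac{\partial}{\partial\xi_k}
E_{(l-1)/2}(w_{\tau,\xi})\Big)_{1\leq l,k\leq N},
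\]
a continuous function of $(\tau,\xi)$. Fix $\xi$. By Lemma \ref{lem:est}, the
entries of the matrix are polynomials in $\tau$. We have
$\|w_{\tau,\xi}\|_n^2=\pi\tau^2\sum_kk^{2n}e^{-2k}\xi_k^2$, and all terms of
$R_n$ have degree at least three. So the $(l,k)$ entry equals
$2\pi\tau^2k^{l-1}e^{-2k}\xi_k+O(\tau^3)$, and
\[
J(\tau,\xi)=\tau^{2N}\,\det\big(k^{l-1}\big)_{1\leq l,k\leq N}\,
\prod_{k=1}^N\big(2\pi e^{-2k}\xi_k\big)+O(\tau^{2N+1}).
\]
The Vandermonde determinant and the $\xi_k$ are nonzero. Thus, for every $\xi$,
the polynomial $J(\cdot,\xi)$ has finitely many roots. By Fubini's theorem,
$J\neq0$ almost surely.

Now fix $\tau$ and $(\xi_k)_{k>N}$ instead. Then
$\Phi:(\xi_1,\dots,\xi_N)\mapsto\cE_N(w_{\tau,\xi})$ is a polynomial map from
$(0,1)^N$ to $\R^N$ with Jacobian $J$. By the inverse function theorem, the set
$\{J\neq0\}\subset(0,1)^N$ is a countable union of open sets on which $\Phi$ is
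a diffeomorphism. Hence $\Phi^{-1}(\Gamma)\cap\{J\neq0\}$ has Lebesgue measure
zero. Integrating over the fixed variables, we obtain
$\mathbb P(\cE_N(w_{\tau,\xi})\in\Gamma,\ J\neq0)=0$, which finishes the proof.
\end{proof}

\subsection*{The dimension of the measure}

The next proposition is (c), which contains property 4.

\begin{prop}\label{prop:dim}
If a Borel set $K$ has Hausdorff dimension $d<\infty$, then $\mu(K)=0$.
\end{prop}

\begin{proof}
Choose $N>2d$. By \eqref{holder}, the map $\cE_N$ is H\"older continuous of
exponent $1/2$ on $Y$. So $\cE_N(K\cap Y)$ has Hausdorff dimension at most
$2d<N$, and it lies in a Borel set $\Gamma\subset\R^N$ of Lebesgue measure zero.
Proposition \ref{prop:ac} gives
$\mu(K)=\mu(K\cap Y)\leq\mu(\cE_N\in\Gamma)=0$.
\end{proof}

\begin{rmq}
The finite gap potentials, which include all travelling waves, form a countable
union of finite-dimensional analytic manifolds \cite{GK21}. They are therefore
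negligible for $\mu$.
\end{rmq}

\subsection*{Moments, Gaussian decay and recurrence}

\begin{proof}[End of the proof of Theorems \ref{thm:sy} and \ref{thm:main}]
Only properties 1 and 2 remain. Each norm $\|\cdot\|_n$ is bounded on $Y$, and
$\mu(\{0\})=0$ by Proposition \ref{prop:dim}. This gives property 1. With
$L=\sup_Y\|u\|$, we have $\mu(\|u\|\geq R)=0$ for $R>L$. Hence
$\mu(\|u\|\geq R)\leq e^{L^2}e^{-R^2}$ for all $R>0$, which is property 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
Apply the Poincar\'e recurrence theorem to the map $S_1$ on the compact metric
space $Y$. For almost every $w$ it gives integers $t_k\to\infty$ with
$\|S_{t_k}w-w\|_3\to0$. Since $Y$ is smoothly bounded, \eqref{interp} extends
the convergence to all Sobolev norms.
\end{proof}

\section{An explicit invariant measure}\label{sec:waves}

If only Theorem \ref{thm:sy} is wanted, one can dispense with averaging too.
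Apart from (W) and (C), this section uses only the first claim of Lemma
\ref{lem:est}. For a complex number $z$ with $|z|<1$, set
\[
f_z(x)=\sum_{k\geq1}z^ke^{ikx},\qquad \varphi_z=-2(f_z+\overline{f_z}),\qquad
\gamma=\frac{|z|^2}{1-|z|^2}.
\]
The $\varphi_z$ are Benjamin's periodic waves \cite{Ben67}; see also
\cite[Appendix B]{GK21}.

\begin{lem}\label{lem:waves}
One has $S_t\varphi_z=\varphi_{e^{-ict}z}$, where $c=1-2\gamma$.
\end{lem}

\begin{proof}
Write $f=f_z$. The operator $H\dx$ has symbol $|k|$, and comparison of Fourier
coefficients gives
\[
H\dx f=f+f^2,\qquad |f|^2=\gamma(1+f+\bar f).
\]
Therefore
\[
H\dx\varphi_z+\tfrac12\varphi_z^2
=-2(f+\bar f+f^2+\bar f^2)+2(f^2+\bar f^2)+4|f|^2
=(1-2\gamma)\varphi_z+4\gamma .
\]
Differentiating in $x$, we see that $\varphi_z(x-ct)=\varphi_{e^{-ict}z}(x)$
solves \eqref{BO}.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{thm:sy}]
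Let $z$ be uniformly distributed in the disc $\{|z|\leq1/2\}$, and let $\mu_0$
be the law of $\varphi_z$. Clearly $\mu_0(C^\infty(\T))=1$. By Lemma
\ref{lem:waves}, the flow rotates each circle $|z|=r$ rigidly, so $\mu_0$ is
invariant.

The quantity $\|\varphi_z\|_n^2=16\pi\sum_{k\geq1}k^{2n}|z|^{2k}$ is bounded on
the disc and positive for $z\neq0$. Properties 1 and 2 follow as above.

Since $E_n$ is invariant under translations, $E_n(\varphi_z)=h_n(|z|)$ with
$h_n(r)=E_n(\varphi_r)$. The map $r\mapsto\varphi_r$ is a power series which
converges in $\dot H^{n+1}$ for $|r|<1$, and $E_n$ is a polynomial on that
space. So $h_n$ is real analytic on $(-1,1)$. It is not constant, because
$h_n(r)=16\pi r^2+O(r^3)$. Thus $h_n'$ has finitely many zeros in $[0,1/2]$, and
$h_n$ is a diffeomorphism between consecutive zeros. As $|z|$ has a density, so
does $h_n(|z|)$. This is property 3.

Finally, the map $u\mapsto-\hat u(1)/2$ is Lipschitz on $L^2$ and sends
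$\varphi_z$ to $z$. It takes a compact set $K$ of Hausdorff dimension less than
$2$ to a plane set of area zero, whence $\mu_0(K)=0$. This is property 4.
\end{proof}

\end{document}
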